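\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stable Two-Channel Kondo Fixed Point of\\ Two Identical Ions Coupled to Conduction Electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-channel Kondo behavior proposed for a vibrating ion in a metal is cut off by the splitting $\Delta$ of the two lowest ionic levels, and so requires $T_{\rm K}>\Delta$. We show that this condition disappears for two identical ions that move in a plane with an antisymmetric spatial wave function, as in ortho-hydrogen. Exchange statistics removes the nodeless state, $\Delta$ vanishes identically, and symmetry forbids every relevant perturbation. An arbitrarily weak contact interaction with free electrons then drives the system to the two-channel Kondo fixed point. For a rigid pair with rotational constant $B$ we keep all rotational states. The Hamiltonian is unitarily equivalent to that of Coulomb blockade, with the gate charge locked at the degeneracy point. At a $p$-wave resonance it is solved exactly at all temperatures: the residual entropy is $\frac12\ln2$, and the Kondo scale is $8B/\pi$, with no exponentially small factor. Under the usual assumption of conformal invariance at low energy, no other stable fixed point is available at any value of the phase shift.
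\end{abstract}

\section{Introduction}

An ion moving in a metal has internal states, and conduction electrons can scatter between them. Vlad\'ar and Zawadowski showed that a two-level center scales toward the two-channel Kondo model, with the real spin of the electrons as the channel index \cite{VZ}. Following work on local phonons in A15 compounds \cite{YA}, Kusunose and Miyake reached the same conclusion for an Einstein oscillator \cite{KM}. They kept the states with zero and one phonon and used two-loop scaling. The energy difference $\Delta$ of these states acts as a field on the pseudo-spin. The anomaly is therefore confined to a window $\Delta<T<T_{\rm K}$, which they found to open only at large coupling.

The splitting has remained the central difficulty. Aleiner and co-workers showed that electrons faster than the ion do not contribute to the Kondo logarithm, and that $T_{\rm K}<\Delta$ for a tunneling center with potential scattering \cite{Aleiner}. Zar\'and argued that resonant scattering restores a window, below which the system is again a Fermi liquid \cite{Zarand}. Anderson models with phonon-assisted hybridization have two-channel Kondo ground states, but on a critical line and with a local electron-electron interaction \cite{assisted}.

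The closest earlier work is that of Moustakas and Fisher \cite{MF}. They observed that the fixed point is stable in a triangular environment, provided that an orbital doublet lies below the singlet. Since the ground state of a particle in a potential is nodeless, this needs an inversion of levels. The inversion has been attributed to a Jahn-Teller Berry phase of correlated atomic electrons \cite{MF,Gogolin}, or to renormalization by the conduction electrons \cite{MF,Arnold}. In both cases it occurs only in part of the parameter space.

Here we point out that no inversion is needed when the center consists of two identical ions. If their nuclear-spin state requires an antisymmetric spatial wave function, the nodeless state is absent from the Hilbert space. For planar motion the lowest remaining level is a doublet, whatever the confining potential. We obtain three results for noninteracting electrons.
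\begin{enumerate}
\item[(i)] With the contact interaction of Ref.~\cite{KM}, the pair has a stable two-channel Kondo ground state at arbitrarily weak coupling.
\item[(ii)] For a rigid pair with resonant $p$-wave scattering, the same ground state follows without truncation and without perturbation theory. Its energy scale is of the order of the ionic level spacing.
\item[(iii)] For the rigid pair at any phase shift, it is the only stable conformal fixed point.
\end{enumerate}

Several tools are borrowed. The odd angular momenta of the ortho species are textbook material; see Ref.~\cite{Albert} for the planar case. The relation between a rotor and a charging energy is well known \cite{rotor}. The Coulomb-blockade Hamiltonian and its expansion about perfect transmission are due to Matveev \cite{Matveev91,Matveev95}. At resonance our model becomes the fermion-rotor system of Polchinski \cite{Polchinski}, whose four-flavor boundary condition was related to the Kondo problem in Ref.~\cite{ML}. What is new, to our knowledge, is the protection of the fixed point by exchange statistics, the resulting solvable model of an ionic center with $\Delta=0$, and the argument for (iii).

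The model and its symmetries are given in \S2. Results (i), (ii) and (iii) are derived in \S3, \S4 and \S5, and their scope is discussed in \S6. We set $\hbar=k_{\rm B}=1$.

\section{Model Hamiltonian}

\subsection{Two Identical Ions}

Two ions of mass $M$ move in the $xy$-plane at ${\bf R}\pm{\bf Q}/2$, where ${\bf Q}=\rho(\cos\theta,\sin\theta)$. They are embedded in a three-dimensional electron gas:
\begin{align}
H&=\sum_{{\bf k}\sigma}\xi_k a^\dagger_{{\bf k}\sigma}a_{{\bf k}\sigma}+H_{\rm ion}+H_{\rm ep},\label{H}\\
H_{\rm ion}&=\frac{{\bf P}_R^2}{4M}+W(|{\bf R}|)+\frac{{\bf P}_Q^2}{M}+U(\rho),\\
H_{\rm ep}&=-2g\sum_{{\bf k}{\bf k}'\sigma}e^{i\boldsymbol\kappa\cdot{\bf R}}
\cos\frac{\boldsymbol\kappa\cdot{\bf Q}}{2}\;a^\dagger_{{\bf k}\sigma}a_{{\bf k}'\sigma},
\qquad \boldsymbol\kappa={\bf k}'-{\bf k}.\label{Hep}
\end{align}
Equation (\ref{Hep}) is the contact interaction of Ref.~\cite{KM}, summed over both ions. The confining potentials $W$ and $U$ are arbitrary. The choice $W=M\Omega^2R^2$, $U=M\Omega^2\rho^2/4$ describes two Einstein oscillators. A sharp minimum of $U$ describes a molecule.

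Exchange of the ions is the operation ${\bf Q}\to-{\bf Q}$. It commutes with $H$, and with any perturbation that does not act on the nuclear spins. We take the sector
\begin{equation}
\Psi(-{\bf Q})=-\Psi({\bf Q}),\label{odd}
\end{equation}
which for spin-$\frac12$ nuclei is the nuclear triplet, or ortho, sector. The nuclear spin is a spectator, and we omit its constant entropy.

Condition (\ref{odd}) restricts $L=-i\partial_\theta$ to odd integers. The radial Hamiltonian contains $L^2/M\rho^2$ and so increases with $L^2$. Hence the lowest level of $H_{\rm ion}$ is the doublet $|\pm\rangle$ with $L=\pm1$, for every $U$. For Einstein oscillators these are the one-phonon states of the relative motion, and the zero-phonon state is excluded by the Pauli principle.

\subsection{Absence of the Level Splitting}

We take $|\pm\rangle$ as the pseudo-spin and the real spin as the channel. At the two-channel Kondo fixed point, the relevant bosonic operators all have dimension $1/2$. They are a pseudo-spin vector $\boldsymbol\Phi$, a channel vector, and a pair operator of charge $\pm2$ \cite{AL,ALPC}.

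The last two are forbidden by conservation of real spin and charge. The components $\Phi^\pm$ carry angular momentum $\pm2$, and are forbidden by any $p$-fold rotation axis with $p\ge3$. The component $\Phi^z$ is odd under time reversal. Thus no field on the pseudo-spin is generated in any order:
\begin{equation}
\Delta\equiv0.\label{zero}
\end{equation}
This counting is that of Ref.~\cite{MF}. The difference is that Eq.~(\ref{odd}) leaves no singlet below the doublet.

The allowed marginal operators only change phase shifts or mix partial waves of equal symmetry. A coupling of $\boldsymbol\Phi$ to a bilinear of other partial waves has dimension $3/2$ and is irrelevant. Therefore, if one Hamiltonian flows to the fixed point, so do all nearby ones with these symmetries. This includes weak trigonal, tetragonal or hexagonal crystal fields and a weak local Coulomb interaction.

\subsection{Rigid Pair and the Rotating Frame}

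To treat strong scattering, we freeze ${\bf R}$ and $\rho$, so that $H_{\rm ion}=BL^2$ with $B=1/M\rho^2$. We keep the two in-plane $p$-waves, which will be seen in \S3 to be the dominant ones. The waves parallel and perpendicular to ${\bf Q}$ have phase shifts $\delta_\parallel$ and $\delta_\perp$. These may be of any size, but are taken to be constant on the energy scale $B$. Their average is a trivial phase. We define
\begin{equation}
\delta=\delta_\parallel-\delta_\perp,\qquad \varphi=2\theta,\qquad
n=\frac L2=-i\partial_\varphi\in\mathbb Z+\tfrac12,\qquad E_r=4B .
\end{equation}

Let $\psi_{\pm\sigma}(x)$ be the unfolded partial waves with $m=\pm1$, incoming for $x<0$ and outgoing for $x>0$. Then
\begin{align}
H_{\rm rot}&=E_rn^2+H_0-v\delta\,\bigl[e^{-i\varphi}J^+(0)+{\rm h.c.}\bigr],\label{Hrot}\\
H_0&=-iv\sum_{m\sigma}\int dx\,\psi^\dagger_{m\sigma}\partial_x\psi_{m\sigma},\qquad
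J^+(x)=\sum_\sigma\psi^\dagger_{+\sigma}\psi_{-\sigma}.
\end{align}
The point interaction is the limit of a narrow smooth one, so that it imposes
\begin{equation}
\psi(0^+)=\exp\bigl[i\delta\,(e^{-i\varphi}\sigma^++e^{i\varphi}\sigma^-)\bigr]\psi(0^-),\label{S}
\end{equation}
with $\sigma^\pm$ acting on $m$.

Let $N_\pm$ count the electrons with $m=\pm1$ relative to the Fermi sea, and put $J=(N_+-N_-)/2$. Then $j=n+J$ is conserved. The mirror operation $\varphi\to-\varphi$, $\psi_+\leftrightarrow\psi_-$ reverses $j$. For an even number of electrons $j$ is a half-integer, so every level is at least doubly degenerate for every $\delta$.

We pass to the rotating frame with $V=e^{i\varphi N_+}$. Since $VJ^+V^\dagger=e^{i\varphi}J^+$ and $VnV^\dagger=n-N_+$, the angle drops out. The transformed momentum is then a constant, which we call $N_g$:
\begin{equation}
VH_{\rm rot}V^\dagger=H_0-v\delta\,[J^+(0)+{\rm h.c.}]+E_r(N_+-N_g)^2,
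\qquad N_g\in\mathbb Z+\tfrac12 .\label{box}
\end{equation}
The physical momentum of the rotor is $N_g-N_+$.

Equation (\ref{box}) is the Hamiltonian of a metallic box joined to a lead by a single spin-degenerate mode \cite{Matveev91,Matveev95}. The wave $m=+1$ is the box, the wave $m=-1$ is the lead, and the charging energy is $E_r$. The transmission and reflection amplitudes have magnitudes $|\sin\delta|$ and $|\cos\delta|$. In a real box the two-channel Kondo effect requires the gate charge $N_g$ to be tuned to a half-integer. Here that value is fixed by the statistics of the nuclei. The para sector has integer $N_g$.

\section{Scaling Equations at Weak Coupling}

We return to Eq.~(\ref{H}), with $\nu g\ll1$ and ionic displacements small compared with $1/k_{\rm F}$. Here $\nu$ is the density of states per spin. Following Ref.~\cite{Aleiner}, we start the scaling at the lowest excitation energy $\Omega_*$ of $H_{\rm ion}$ in the sector (\ref{odd}), and not at the bandwidth. To first order in $g$, the effective interaction at that scale is the projection of $H_{\rm ep}$ onto the doublet.

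The two diagonal elements are equal and give potential scattering. With $\kappa_\pm=\kappa_x\pm i\kappa_y$ we have $\boldsymbol\kappa\cdot{\bf Q}=\rho(\kappa_-e^{i\theta}+\kappa_+e^{-i\theta})/2$. The off-diagonal element is therefore, to leading order in the displacements,
\begin{equation}
\langle+|\,{-2g}\cos(\boldsymbol\kappa\cdot{\bf Q}/2)\,|-\rangle
=w\,(\hat k_-'^2-2\hat k_-\hat k'_-+\hat k_-^2),\qquad
w=\frac{gk_{\rm F}^2\langle\rho^2\rangle}{16}.
\end{equation}
The Fermi-surface averages of $|\hat k_\pm|^2$ and $|\hat k_\pm|^4$ are $2/3$ and $8/15$. In terms of normalized partial waves $s$, $p_\pm$ ($m=\pm1$) and $d_\pm$ ($m=\pm2$), the flip term becomes
\begin{equation}
w\,|+\rangle\langle-|\sum_\sigma\Bigl[-\tfrac43\,p^\dagger_{-\sigma}p_{+\sigma}
+\sqrt{\tfrac8{15}}\,\bigl(d^\dagger_{-\sigma}s_\sigma+s^\dagger_\sigma d_{+\sigma}\bigr)\Bigr]+{\rm h.c.}
\end{equation}

There are two blocks. The waves $(p_+,p_-)$ form a spin $1/2$ with lowering operator $S^-=p_-^\dagger p_+$. The waves $(d_+,s,d_-)$ form a spin 1 with $S^-=\sqrt2(d_-^\dagger s+s^\dagger d_+)$. Writing each block as $(\lambda_\perp/2\nu)\,|+\rangle\langle-|\,S^-+{\rm h.c.}$, we find the initial magnitudes
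\begin{equation}
\lambda_p=\frac{\nu gk_{\rm F}^2\langle\rho^2\rangle}{6},\qquad
\lambda_{sd}=\sqrt{\frac3{20}}\;\lambda_p .\label{init}
\end{equation}
The longitudinal couplings $\lambda_z$ vanish initially.

For an interaction $\sum_i v^i\tau^i$, with Pauli matrices $\tau^i$ on the doublet, the one-loop equations are $dv^i/dl=-2i\sum_{jk}\epsilon^{ijk}v^jv^k$ \cite{VZ,KM}. Here $l=\ln(\Omega_*/D')$ and $D'$ is the running cutoff. These equations involve only commutators. With $v^i=\lambda_iS^i/2$, the two blocks therefore evolve independently and by the same equations,
\begin{equation}
\frac{d\lambda_z}{dl}=\lambda_\perp^2,\qquad \frac{d\lambda_\perp}{dl}=\lambda_z\lambda_\perp .
\end{equation}
For an initial transverse coupling $\lambda$, the solution is $\lambda_z=\lambda\tan\lambda l$ and $\lambda_\perp=\lambda/\cos\lambda l$.

The $p$-block becomes isotropic and antiferromagnetic, and reaches order unity at $l\simeq\pi/2\lambda_p$. By then the transverse $s$-$d$ coupling has grown only by the factor $1/\cos(\frac\pi2\sqrt{3/20})\simeq1.2$, so that block is still weakly coupled. What remains is the spin-$\frac12$ two-channel Kondo model, which flows to its non-Fermi-liquid fixed point \cite{AL,ALPC}. The $s$-$d$ block is irrelevant there, by \S2.2. Hence
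\begin{equation}
\ln\frac{\Omega_*}{T_{\rm K}}\simeq\frac{3\pi}{\nu gk_{\rm F}^2\langle\rho^2\rangle}.\label{TK}
\end{equation}
For Einstein oscillators $\Omega_*=\Omega$ and $\langle\rho^2\rangle=4/M\Omega$. For the rigid pair (\ref{Hrot}) with $|\delta|\ll1$, we have $\lambda=|\delta|/\pi$ and $\ln(B/T_{\rm K})\simeq\pi^2/2|\delta|$, as for a weakly coupled box \cite{Matveev91}.

Because of Eq.~(\ref{zero}), nothing interrupts this flow, however small $T_{\rm K}$ is. This is result (i).

\section{Exact Solution for Resonant Scattering}

We now put $\delta=\pi/2$ in Eq.~(\ref{Hrot}). This is the case of a broad resonance at the Fermi level in the $p$-wave along the molecular axis, with $\delta_\perp=0$. All rotational states are kept.

\subsection{Thermodynamics}

The condition (\ref{S}) becomes
\begin{equation}
\psi_{\pm\sigma}(0^+)=ie^{\mp i\varphi}\,\psi_{\mp\sigma}(0^-).\label{swap}
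\end{equation}
Joining each incoming wave to the outgoing wave that it feeds gives four independent chiral fermions. Each has a phase jump $\pm\varphi(\tau)$ at the origin.

In the path integral over $\varphi$, Eq.~(\ref{odd}) gives a sign $-1$ for each winding. A winding also transfers one particle to or from each chiral branch, so for infinite leads its fermion trace vanishes. Only paths without winding contribute.

For such a path the phase jump couples linearly to the density of a chiral fermion, which is a free boson. The second cumulant is then exact. The correlator of the current is $(2\pi\tau)^{-2}$, whose Fourier transform is $-|\omega|/4\pi$. Each branch thus contributes $(T/8\pi)\sum_\omega|\omega||\varphi_\omega|^2$ to the action, where $\varphi_\omega=\int_0^{1/T}d\tau\,e^{i\omega\tau}\varphi(\tau)$. Adding the four branches to the kinetic term $\int d\tau\,\dot\varphi^2/4E_r$ gives
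\begin{equation}
{\cal A}=\frac{T}{2\pi}\sum_\omega\Bigl(|\omega|+\frac{\omega^2}{\gamma}\Bigr)|\varphi_\omega|^2,
\qquad \gamma=\frac{2E_r}{\pi}=\frac{8B}{\pi}.\label{action}
\end{equation}

The zero-winding partition function of the free rotor is $(\pi T/E_r)^{1/2}$. Each positive Matsubara frequency multiplies it by $\omega/(\omega+\gamma)$. With $\eta=\gamma/2\pi T$ and a cutoff $D\gg\gamma,T$, we obtain
\begin{equation}
Z_{\rm imp}=\frac1{\sqrt{\pi\eta}}\prod_{k=1}^{D/2\pi T}\Bigl(1+\frac\eta k\Bigr)^{-1}
=e^{-E_0/T}\,\frac{\Gamma(1+\eta)}{\sqrt{\pi\eta}\;\eta^{\eta}},\label{Z}
\end{equation}
where $E_0=(\gamma/2\pi)\ln(D/\gamma)$. The product is the usual one for Ohmic damping. The prefactor is fixed by the period of $\varphi$. The entropy at all temperatures is
\begin{equation}
S_{\rm imp}=\ln\frac{\Gamma(1+\eta)}{\sqrt{\pi\eta}}
-\eta\,\frac{\Gamma'(1+\eta)}{\Gamma(1+\eta)}+\eta+\frac12 .\label{entropy}
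\end{equation}
For $T\gg\gamma$ this is the entropy of a classical rotor. For $T\ll\gamma$, Stirling's formula gives
\begin{equation}
S_{\rm imp}=\frac12\ln2+\frac{\pi T}{3\gamma}+O(T^3/\gamma^3).\label{lowT}
\end{equation}

The quadrupole moment of the pair is proportional to $e^{i\varphi}$. As shown in the Appendix, for $\tau$ and $1/T-\tau$ both large compared with $1/\gamma$,
\begin{equation}
\langle e^{i\varphi(\tau)}e^{-i\varphi(0)}\rangle\simeq\frac{e^{-C}}{\gamma}\,\frac{\pi T}{\sin\pi T\tau},\label{quad}
\end{equation}
where $C$ is Euler's constant. Thus $e^{\pm i\varphi}$ have dimension $1/2$ and play the role of $\Phi^\pm$. The susceptibility of $\cos\varphi$, which governs the response to a shear strain, diverges:
\begin{equation}
\chi_Q\simeq\frac{e^{-C}}{\gamma}\ln\frac\gamma T .\label{chiQ}
\end{equation}

\subsection{Identification of the Fixed Point}

Let $I_{\rm in}$ and $I_{\rm out}$ be the incoming and outgoing currents of $J$. Conservation of $j$ gives $\dot n=I_{\rm in}-I_{\rm out}$. By Eq.~(\ref{swap}) the center interchanges $m=\pm1$ and shifts the outgoing energies by $\pm\dot\varphi$. This pumps a current $\pm\dot\varphi/2\pi$ per spin, so that $I_{\rm out}=-I_{\rm in}+\dot\varphi/\pi$. Since $\dot\varphi=2E_rn=\pi\gamma n$, we find at real frequency $\omega$
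\begin{equation}
I_{\rm out}(\omega)=\frac{\gamma+i\omega}{\gamma-i\omega}\,I_{\rm in}(\omega).\label{reflect}
\end{equation}

The other three diagonal currents do not couple to $\varphi$. The charge and real-spin currents pass unchanged. The current of $J_\uparrow-J_\downarrow$ is reversed by the interchange. For $\omega\ll\gamma$, Eq.~(\ref{reflect}) shows that the current of $J$ also passes unchanged.

Thus the charge, channel and pseudo-spin bosons are continuous, and the mixed boson changes sign. This is the boundary condition of the two-channel Kondo fixed point \cite{ML}. The crossover to it occurs at the scale $\gamma$, so we identify
\begin{equation}
T_{\rm K}=\frac{8B}{\pi}\qquad(\delta=\pi/2).\label{TKres}
\end{equation}

\subsection{Departure from Resonance}

Let $r=\cos\delta$ be small. In the frame (\ref{box}), $r$ is the backscattering amplitude. Its bosonized form, with short-distance cutoff $a$ and up to an overall sign, is \cite{Matveev95}
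\begin{equation}
H'=\frac{rv}{\pi a}\sum_\sigma\cos2\pi N_{+\sigma}
=\frac{2rv}{\pi a}\cos\pi(N_g-n)\,\cos\pi N_s .
\end{equation}
Here $N_s=N_{+\uparrow}-N_{+\downarrow}$ is a free field, and $n$ is the physical momentum of the rotor, now a Gaussian field. The first cosine is $\pm\sin\pi n$ in the ortho sector and $\pm\cos\pi n$ in the para sector.

The averages are evaluated in the Appendix. For $T\ll\gamma$ they give
\begin{equation}
\langle H'(\tau)H'(0)\rangle=\frac{2e^C\gamma r^2}{\pi^2}\,\frac{\pi T}{\sin\pi T\tau}\times
\begin{cases}\sinh u(\tau)&\text{(ortho)},\\ \cosh u(\tau)&\text{(para)},\end{cases}\label{HH}
\end{equation}
where $u(\tau)\simeq(\pi T/\gamma\sin\pi T\tau)^2$ at long times.

In the para sector the correlator decays as $1/\tau$. There $H'$ is relevant, and any departure from resonance destroys the fixed point. In the ortho sector it decays as $1/\tau^3$, so $H'$ has dimension $3/2$ and is irrelevant. The fixed point therefore survives in a finite range of $\delta$, in agreement with \S2.2.

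To order $r^2$ and with logarithmic accuracy, the specific heat and the susceptibility of $n$ are (see the Appendix)
\begin{equation}
\frac{c_{\rm imp}}{T}=\frac{\pi}{3\gamma}+\frac{2e^Cr^2}{\gamma}\ln\frac\gamma T,\qquad
\chi_n=\frac1{\pi\gamma}+\frac{4e^Cr^2}{\pi^2\gamma}\ln\frac\gamma T .\label{logs}
\end{equation}
The logarithmic terms give $\chi_nT/c_{\rm imp}=2/\pi^2$. For free electrons with a field coupled to $J$, this ratio is $3/4\pi^2$. The Wilson ratio is thus $8/3$, the known two-channel value \cite{AL}, which checks the coefficients. This completes result (ii).

\section{Fixed Points at Arbitrary Coupling}

Sections 3 and 4 cover small $\delta$ and $\delta$ near $\pi/2$. We now show that the rigid pair has no other stable phase in between. In this section we make the standard assumption of the boundary conformal approach \cite{AL}. It is that the low-energy limit of Eq.~(\ref{Hrot}) is a finite direct sum of elementary conformal boundary conditions, which preserve the conserved currents.

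\subsection{Elementary Boundary Conditions}

The free Hamiltonian separates into charge, real-spin and pseudo-spin parts. The interaction contains only the $SU(2)_2$ pseudo-spin currents, so the first two parts stay free. The pseudo-spin part consists of the $U(1)$ current of $J$ and an Ising model. The $U(1)$ current is continuous because $j$ is conserved. The Ising model has three elementary boundary conditions, two fixed ones $\pm$ and the free one $f$ \cite{Cardy}.

An elementary boundary condition is therefore a pair $(b,\mu)$. Here $b\in\{+,-,f\}$, and the real number $\mu$ is the shift of the $U(1)$ charge. Consider a ring of length $\ell$ with $\varepsilon=2\pi v/\ell$, and take the charge and real-spin parts in their vacuum. Up to a constant, the lowest level with given $j\in\mathbb Z+\frac12$ is
\begin{equation}
{\cal E}_j=\varepsilon\Bigl[\tfrac12(j-\mu)^2+h_b(j)\Bigr].\label{levels}
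\end{equation}
The Ising weight is $h_f=1/16$, while $h_\pm(j)$ equals $0$ if $j\mp\frac12$ is even and $1/2$ otherwise.

The conditions $(\pm,\mu)$ are Fermi liquids. For example, the uncoupled doublet is $(+,\frac12)\oplus(-,-\frac12)$. The mirror operation reverses $j$, and so acts as
\begin{equation}
(\pm,\mu)\to(\mp,-\mu),\qquad (f,\mu)\to(f,-\mu).
\end{equation}
The only invariant elementary condition is $(f,0)$. It is the two-channel Kondo fixed point, with a ground doublet $j=\pm\frac12$ of weight $3/16$. In particular, a single Fermi liquid is impossible at every coupling. It remains to examine direct sums.

\subsection{A Bound on the Shift}

We first derive a Friedel sum rule. The unitary transformation $\psi_{\pm\sigma}(x)\to e^{\pm2\pi ix/\ell}\psi_{\pm\sigma}(x)$ leaves the interaction at $x=0$ unchanged. It sends $J\to J+2$ and $H_0\to H_0+2\varepsilon(J+1)$. Since $J=j-n$, the spectrum of $H_{\rm rot}$ in the sector $j+2$ is exactly that of
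\begin{equation}
H_{\rm rot}+2\varepsilon\,(j+1-n)
\end{equation}
in the sector $j$.

On each elementary component, $n$ equals its average plus operators of positive dimension. The latter contribute $o(\varepsilon)$ as $\ell\to\infty$. On the other hand, Eq.~(\ref{levels}) gives ${\cal E}_{j+2}-{\cal E}_j=2\varepsilon(j+1-\mu)$. Comparing the two, we obtain
\begin{equation}
\mu=\langle n\rangle\label{friedel}
\end{equation}
for each component.

Next we add a field, $H_{\rm rot}-hn$. The free energy is concave in $h$, so $\langle n\rangle$ does not decrease with $h$. At $h=E_r$ the kinetic term is $E_r(n-\frac12)^2$ up to a constant. This is the para Hamiltonian in the integer variable $n-\frac12$. Its own mirror symmetry gives $\langle n\rangle=\frac12$ at every temperature. Hence $\langle n\rangle\le\frac12$ for $0<h<E_r$.

At zero temperature an infinitesimal positive $h$ selects the component with the largest $\mu$. Together with the mirror symmetry, this shows that every component obeys
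\begin{equation}
|\mu|\le\tfrac12 .\label{bound}
\end{equation}

\subsection{Instability of Direct Sums}

Suppose first that the components form more than one orbit under the mirror. The projector onto one orbit is then a symmetric operator of dimension zero, and the fixed point is unstable.

Otherwise a nontrivial sum consists of one component $(b,\mu)$ and its mirror image. Let ${\cal O}$ be the leading $j$-conserving operator that connects them. Its $U(1)$ weight is $(2\mu)^2/2$. Its Ising weight is $1/2$ between $+$ and $-$, and $0$ between $f$ and $f$ \cite{Cardy}. By Eq.~(\ref{bound}),
\begin{equation}
\dim{\cal O}=\begin{cases}2\mu^2+\frac12\le1&(b=\pm),\\[2pt] 2\mu^2\le\frac12&(b=f).\end{cases}
\end{equation}

The term ${\cal O}+{\cal O}^\dagger$ is allowed by symmetry. To see this, note that the second component is the image of the first. The action of the mirror and of time reversal on the sum is then fixed, and the parities of ${\cal O}+{\cal O}^\dagger$ do not depend on $\mu$. For $b=+$ and $\mu=\frac12$, it is the flip term of Eq.~(\ref{Hrot}), which is even under both. For $b=f$ and $\mu=0$, it interchanges two identical copies, and is again even under both.

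If $\dim{\cal O}<1$, this term is relevant. Equality requires $b=\pm$ and $|\mu|=\frac12$. The scaling equations are then those of \S3 with $\lambda_z=0$, and any nonzero amplitude grows. Every direct sum is therefore unstable.

The only stable fixed point available to the rigid pair, for any $\delta$, is thus $(f,0)$. This is result (iii). The argument does not exclude exceptional values of $\delta$ at which the flow ends on an unstable fixed point. A numerical renormalization-group study of the Coulomb-blockade Hamiltonian found two-channel Kondo behavior at its degeneracy points \cite{LSA}, consistent with this result.

\section{Conclusions and Discussions}

For a single vibrating ion, two-channel Kondo behavior is at best a crossover between $\Delta$ and $T_{\rm K}$. For two identical ions in the antisymmetric sector it is the ground state. The estimate $T_{\rm K}<\Delta$ of Ref.~\cite{Aleiner} does not apply, because it concerns the splitting from the nodeless state. That state here belongs to another nuclear-spin species, and no term of the Hamiltonian connects to it.

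The result needs no level inversion, no Coulomb repulsion and no particle-hole symmetry. At weak coupling $T_{\rm K}$ is exponentially small, Eq.~(\ref{TK}). Near resonance it is of the order of the rotational level spacing, Eq.~(\ref{TKres}), and the whole crossover at resonance is given by Eq.~(\ref{entropy}). For orientation, the free H$_2$ molecule has $B\simeq85$~K, so that $8B/\pi\simeq220$~K.

The derivations use weak-coupling scaling and bosonization, and \S5 assumes conformal invariance in addition. We have not shown that a particular material satisfies the conditions of the model. These are planar motion and an axis of at least threefold symmetry, and for Eq.~(\ref{TKres}) also a resonance much broader than $B$. Our results do not establish a two-channel Kondo regime for the single oscillator of Ref.~\cite{KM}.

Two effects outside the model limit the non-Fermi-liquid regime in practice. A strain $h_Q\cos\varphi$ breaks the axial symmetry. By Eq.~(\ref{quad}) it has dimension $1/2$, and near resonance it restores a Fermi liquid below a scale of order $h_Q^2/\gamma$. Hyperfine interactions eventually convert ortho pairs into para pairs, so the conversion time must be long compared with $1/T$.

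Conversion also provides a test. A conversion changes only the nuclear-spin species, and by Eq.~(\ref{HH}) it turns an irrelevant perturbation into a relevant one. The logarithms in Eqs.~(\ref{chiQ}) and (\ref{logs}) should therefore be proportional to the ortho fraction at low temperature, and should fade as the sample converts.

\appendix
\section{Gaussian Averages}

From Eq.~(\ref{action}), the propagator of $\varphi$ is $\pi\gamma/[|\omega|(|\omega|+\gamma)]$. Define
\begin{equation}
u(\tau)=\pi T\sum_\omega\frac{e^{-i\omega\tau}}{|\omega|+\gamma}
=\frac1{2\eta}+\sum_{k\ge1}\frac{\cos2\pi kT\tau}{k+\eta}.
\end{equation}
Expanding in $|\omega|/\gamma$ gives $u\simeq(\pi T/\gamma\sin\pi T\tau)^2$ at long times. With a cutoff factor $e^{-|\omega|a/v}$ and $T\ll\gamma$, we have $u(0)=\ln(v/a\gamma)-C$.

The orientation correlator is $e^{-K(\tau)}$, where
\begin{align}
K(\tau)&=\sum_{k\ge1}(1-\cos2\pi kT\tau)\Bigl(\frac1k-\frac1{k+\eta}\Bigr)\nonumber\\
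&=C+\ln(2\sin\pi T\tau)+\frac{\Gamma'(1+\eta)}{\Gamma(1+\eta)}-\frac1{2\eta}+u(\tau).
\end{align}
For $\eta\gg1$ the third and fourth terms add up to $\ln\eta+O(\eta^{-2})$. This gives Eq.~(\ref{quad}). Integrating half of it over $1/\gamma<\tau<1/T-1/\gamma$ gives Eq.~(\ref{chiQ}).

Since $\dot\varphi=2E_rn$ in real time, the propagator of $n$ is
\begin{equation}
\frac1{2E_r}-\frac{\omega^2}{4E_r^2}\,\frac{\pi\gamma}{|\omega|(|\omega|+\gamma)}
=\frac1{\pi(|\omega|+\gamma)}.
\end{equation}
Its static value is the first term of $\chi_n$ in Eq.~(\ref{logs}). It also shows that $\pi^2\langle n(\tau)n(0)\rangle=u(\tau)$. Hence
\begin{align}
\langle\sin\pi n(\tau)\sin\pi n(0)\rangle&=e^{-u(0)}\sinh u(\tau),\\
\langle\cos\pi n(\tau)\cos\pi n(0)\rangle&=e^{-u(0)}\cosh u(\tau),\\
\langle\cos\pi N_s(\tau)\cos\pi N_s(0)\rangle&=\frac{a}{2v}\,\frac{\pi T}{\sin\pi T\tau}.
\end{align}
The last line is the correlator of a free field. Using $e^{-u(0)}=e^Ca\gamma/v$ and multiplying by $(2rv/\pi a)^2$, we obtain Eq.~(\ref{HH}).

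The second-order free energy is
\begin{equation}
\delta F=-\frac12\int_0^{1/T}d\tau\,\langle H'(\tau)H'(0)\rangle .
\end{equation}
In the ortho sector the integrand at long times is $\Lambda(\pi T/\sin\pi T\tau)^3$, with $\Lambda=2e^Cr^2/\pi^2\gamma$. Near each end of the interval it contains a term $\Lambda\pi^2T^2/2\tau$. Therefore the singular part of $\delta F$ is $-\frac12\pi^2\Lambda T^2\ln(\gamma/T)$.

A field $-hn$ shifts $\pi n$ by $h/\gamma$. In Eq.~(\ref{HH}) this replaces $\sinh u$ by $\cos^2(h/\gamma)\sinh u+\sin^2(h/\gamma)\cosh u$. It adds the singular term $-\Lambda h^2\ln(\gamma/T)$ to $\delta F$. Differentiating these two terms gives the logarithms in Eq.~(\ref{logs}).

\end{document}
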